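\documentclass[prl,preprint,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Specific heat in a quasi-2D generalized vorticity model with the full
logarithmic interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isolated system has negative specific heat if it cools as it gains energy.
Andersen and Lim predicted this behavior, and a resulting collapse, for bundles of
nearly parallel vortex filaments, after replacing the interaction by a function of the
bundle's radius. We treat the same limit rigorously with the full logarithmic
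interaction, for any finite mixture of positive circulations. With $M$ segments per
filament, the microcanonical specific heat $M+c$ is analytic and strictly positive, and
the density has a bound independent of temperature. There is no collapse. The earlier
formula approximates the excess $c$ over equipartition, which is also defined for
continuous filaments. We prove that $c$ is negative at every temperature under an
explicit stiffness condition, met by the original parameters, and at high and low
temperatures for any stiffness. At zero temperature $c$ tends to the universal value
$-1$, where the earlier formula gives $0$.
\end{abstract}

\maketitle

A star cluster that loses energy grows hotter, and this negative specific heat drives
the collapse of its core \cite{LW}. The effect requires isolation, because in a heat
bath the specific heat is a variance. It therefore signals that the microcanonical and
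canonical ensembles disagree \cite{Thirring}. It has also been found in a model of a
self-confined plasma torus \cite{KN}.

Andersen and Lim \cite{AL} reported it for confined, nearly parallel filaments of
generalized vorticity in electron magnetohydrodynamics (EMH). For elasticity $\alpha$,
pressure $p$ and inverse temperature $\beta$ they obtained
\begin{equation}
c_{\rm AL}=\frac{\beta}{4}\left[\Big(1+\frac{32p}{\alpha\beta^2}\Big)^{-1/2}-1\right]<0,
\label{AL}
\end{equation}
and inferred a runaway separation into core and halo. Their calculation replaces every
distance between filaments by the radius of the bundle, and their longer account
\cite{AL2} expressly leaves the sign undecided for the original model. Another
decoupling led Andersen \cite{A} to propose a phase transition of infinite order. On the
rigorous side, Lions and Majda \cite{LM} derived the canonical mean-field limit for
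identical filaments. We know of no determination of the specific heat with the
interaction intact.

In this letter we give one. The true specific heat is positive for all parameters. The
quantity that Equation \ref{AL} approximates is its excess over equipartition. We find an
exact variational formula for the excess, prove that it is negative under explicit
conditions, and compute its limits at high and low temperature. The results are
collected in a theorem at the end of the derivation.

In EMH the curl of the electrons' canonical momentum behaves as a vorticity \cite{UIY}.
A filament of it with period 1 is a loop $\psi_i(\tau)\in\mathbb{R}^2$, $0\le\tau\le1$.
In the non-extensive scaling of \cite{AL}, with their primes dropped, the enthalpy of $N$
nearly parallel filaments \cite{KMD,LM} is $\cH=Q+W$, where
\begin{align}
Q&=\sum_i\Gamma_i\int d\tau\,\Big(\frac\alpha2|\partial_\tau\psi_i|^2+p|\psi_i|^2\Big),\nonumber\\
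W&=-\frac1N\sum_{i<j}\Gamma_i\Gamma_j\int d\tau\,\log|\psi_i-\psi_j|,
\end{align}
and $\alpha,p>0$. Reference \cite{AL} takes $\Gamma_i=1$. We allow finitely many
positive values $\Gamma$, the smallest $\Gamma_-$ and the largest $\Gamma_+$, in fixed
rational proportions $n_\Gamma>0$. We choose units with $\sum n_\Gamma\Gamma=1$ and put
$\gamma=\sum n_\Gamma\Gamma^2$.

To have a phase-space volume one divides each filament into $M$ segments \cite{LM,AL2}.
Then $\int d\tau$ is the average over $\tau=0,1/M,\dots,(M-1)/M$, and $\partial_\tau$ is a
difference quotient. Point vortices are the case $M=1$. The substitution
$x=\sqrt\beta\,\psi$ gives $W(\psi)=W(x)+k_N\log\beta$ with $k_N=(N-\gamma)/4$, so
\begin{equation}
Z_N=\int d\psi\,e^{-\beta\cH}=({\rm const})^N\beta^{-NM}\beta^{-\beta k_N}\,\E_Ge^{-\beta W(x)},
\label{Z}
\end{equation}
where $G=\bigotimes_iG_{\Gamma_i}$ is the Gaussian probability proportional to
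$e^{-Q(x)}dx$. Per filament, the canonical enthalpy is therefore $M/\beta+H_N$ and the
specific heat at constant $p$ is $M+c_N$, with
\begin{equation}
H_N=\frac{k_N}{N}(1+\log\beta)+\frac{\E_{\PP_N}W}{N},\qquad
c_N=-\frac{\beta k_N}{N}+\frac{\beta^2}{N}\Var_{\PP_N}W.
\label{cN}
\end{equation}
Here $\PP_N\propto e^{-\beta W}G$. We call $c_N$ the {\bf excess specific heat}.

It is this excess that Equation \ref{AL} approximates. In \cite{AL2} the integral over
each filament is divided by $[\pi/(\alpha\beta M)]^M$, which cancels the factor
$\beta^{-NM}$ in Equation \ref{Z}. As a check, delete the interaction from the free
energy of \cite{AL}. The minimum over the radius $r$ of $1/(2\alpha\beta r^2)+\beta pr^2$ is
independent of $\beta$, so a harmonic filament is assigned specific heat $0$ in place of $M$.

The excess is also defined for continuous filaments, $M=\infty$. Write a loop as
$x(\tau)=y+B_\tau$ with $y=x(0)$. Let $P_\Gamma$ be the law of the planar Brownian bridge
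$B$ with variance $\tau(1-\tau)/(\alpha\Gamma)$ in each coordinate. For every $M\le\infty$,
\[
dG_\Gamma\propto e^{-\Gamma p\int d\tau|x|^2}\,dy\,dP_\Gamma(B).
\]
This Gaussian law is invariant under rotations and under shifts of $\tau$. Let $b(\tau)$
minimize $\int d\tau\,[\alpha(\partial_\tau b)^2/2+pb^2]$ subject to $b(0)=b(1)=1$, and call
the minimum $a$. Under $G_\Gamma$ the point $y$ has density proportional to
$e^{-\Gamma a|y|^2}$ and is independent of $x-by$. Always $a\le p$, and for $M=\infty$ we have
$a=\alpha\omega\tanh(\omega/2)$ with $\omega=\sqrt{2p/\alpha}$. We allow $M=\infty$
unless we say otherwise.

Our derivation draws on several earlier works. Mean-field limits and ensemble equivalence
for point vortices are treated in \cite{CLMP,K,ES}, and the dilation behind Equation
\ref{Z} is that of their virial theorem \cite{Ch}. Our treatment of fluctuations follows
the scheme of \cite{BB}. The exponential estimate it needs was proved for point particles
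in \cite{GR,DG} and refined, with Gaussian limits, in \cite{DGR,WZ}. We adapt the
Nelson-type proof of Delgadino and Gvalani \cite{DG} to mixtures of filaments. The
argument for the sign was suggested by the proof, through dilation and convexity, that a
convex Hamiltonian in $n$ variables has heat capacity at most $n$ \cite{FMW}. Here the
Hamiltonian is not convex, and the bound we need is $n/2$.

The first step is to construct the {\bf self-consistent state}. Put
$\cL\eta=-\log|\cdot|*\eta$ and $[\eta,\tilde\eta]=\int\eta\,\cL\tilde\eta$. For a decaying
density of total mass zero, $[\eta,\eta]=\|\nabla\cL\eta\|_2^2/2\pi\ge0$. We regard radial
functions as functions of the squared radius $s$, and a prime means $d/ds$. For a function
$f$ on the plane, let $\wh f=\Gamma\int d\tau\,f(x(\tau))$. We seek probabilities $\mu_\Gamma$ with
\begin{equation}
d\mu_\Gamma=\frac{e^{-\wh V}}{z_\Gamma}\,dy\,dP_\Gamma,\quad
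V=ps+\beta U+{\rm const},\quad U=\cL\rho,\quad \rho=\sum n_\Gamma\Gamma\rho_\Gamma,
\label{MF}
\end{equation}
where $\rho_\Gamma$ is the density of $x(\tau)$ under $\mu_\Gamma$. Without a subscript,
$\E$, $\Var$ and $\Cov$ are computed under each $\mu_\Gamma$ and then summed with weights
$n_\Gamma$. Thus $\E\wh f=\int f\rho$. If $\rho$ is radial and $m(s)$ is its mass within
radius $\sqrt s$, Newton's theorem gives
\begin{equation}
V'=p-\frac{\beta m}{2s},\qquad m'=\pi\rho .
\label{Newton}
\end{equation}

Let $\cC$ be the set of Lipschitz functions with $m(0)=0$, $m\le1$ and $0\le m'\le\gamma a$. It
is convex, and compact under locally uniform convergence. Given $m\in\cC$, define $V$ by
the first of Equations \ref{Newton} with $V(0)=0$, form $\mu_\Gamma$ and $\rho$, and let
$\cT m$ be the mass function of $\rho$. The function $V-ps$ is superharmonic. The
decomposition $x=by+(x-by)$ therefore expresses $\rho_\Gamma(y)e^{\Gamma a|y-y_0|^2}$ as an
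average of exponentials of subharmonic functions of $y$, so it is subharmonic. Integrating
its mean value inequality about $y_0$ against $e^{-\Gamma a|y-y_0|^2}$ gives
$\rho_\Gamma(y_0)\le\Gamma a/\pi$. Hence $\cT\cC\subset\cC$. Since
$|V-ps|\le C\log(2+s)$ on $\cC$, dominated convergence makes $\cT$ continuous, and the
Schauder--Tychonoff theorem provides a fixed point.

The resulting densities are positive, continuous and bounded by a Gaussian, so $V$ is $C^2$
on the plane with bounded Hessian. The solution is unique, because the symmetrized relative
entropy of two solutions, summed with weights $n_\Gamma$, equals
$-\beta[\rho-\tilde\rho,\rho-\tilde\rho]\le0$.

The solution is also analytic in $\beta$. Fix the solution $(U_0,\rho_0)$ at $\beta_0$. For a
bounded continuous radial $\phi$, let $\rho(\beta,\phi)$ be the density produced by
$V=ps+\beta(U_0+\phi)$. Near $(\beta_0,0)$ it is analytic in the norm $\sup e^{\delta s}|\rho|$
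for small $\delta$, and we must solve $\phi=\cL(\rho(\beta,\phi)-\rho_0)$. The linearization
is $1+\beta_0\cL\chi$, where $\int f\,\chi\phi=\Cov(\wh f,\wh\phi)$ defines $\chi$. The
density $\chi\phi$ has zero mass and Gaussian decay, so $\cL\chi$ is compact by the
Arzel\`a--Ascoli theorem. A null vector satisfies
$\Var\wh\phi=-\beta_0[\chi\phi,\chi\phi]\le0$, whence $\chi\phi=0$ and $\phi=0$. The
Fredholm alternative and the analytic implicit function theorem now apply. Differentiating
Equation \ref{MF}, with $g=\partial_\beta(\beta U)$ and $w=[\rho,\rho]/2$, we find
\begin{equation}
g+\beta\cL\chi g=U,\qquad -\frac{dw}{d\beta}=\Cov(\wh U,\wh g)=:\sigma^2 .
\label{response}
\end{equation}

The second step is the {\bf limit of many filaments}. Let $\Pi=\bigotimes_i\mu_{\Gamma_i}$.
Let $u$ be $\wh U$, centered under each $\mu_\Gamma$, and let $J(x,\tilde x)$ be
$-\Gamma\tilde\Gamma\int d\tau\log|x-\tilde x|$, centered in each variable. Then
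\begin{equation}
W=\E_\Pi W+\sum_iu(x_i)+X+r_N,\qquad X=\frac1N\sum_{i<j}J(x_i,x_j).
\label{Hoeffding}
\end{equation}
Here $\E_\Pi W=Nw+O(1)$, and $r_N$ is the centered version of
$-N^{-1}\sum_i\Gamma_i^2\int d\tau\,\cL\rho_{\Gamma_i}(x_i)$. Under $\Pi$, $r_N$ tends to zero in
probability, and Jensen's inequality bounds all its exponential moments uniformly in $N$.
By Equation \ref{MF}, $\PP_N\propto e^{-\beta(X+r_N)}\Pi$. The normalizing constant is at least
1, since $X+r_N$ is centered. We claim that
\begin{equation}
\sup_N\E_\Pi e^{-tX}<\infty\quad\text{for every }t>0.
\label{Nelson}
\end{equation}

By Jensen's inequality in $\tau$ it suffices to treat a single plane, containing independent
points $y_i$ with densities $\rho_{\Gamma_i}$. Write $X[v]$ for the analogue of $X$ built from a
planar kernel $v(y_i-y_j)$. For $0<\epsilon\le1$ split $\ell=-\log|\cdot|$ as
$\ell_\epsilon+v_\epsilon$, where $\ell_\epsilon$ is $\ell$ averaged twice over discs of radius
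$\epsilon$. The kernel $\ell_\epsilon$ is positive semidefinite on neutral measures, and
$\ell_\epsilon(0)=\log(1/\epsilon)+1/4$. Adding and subtracting the terms $i=j$ gives
\[
X[\ell_\epsilon]\ge-C\log(1/\epsilon)-L,\qquad L=\frac CN\sum_i\log(2+|y_i|).
\]
The remainder satisfies $v_\epsilon\ge0$ and $\int v_\epsilon^k=C_k\epsilon^2$ for $k\ge1$. As the
densities are bounded, $X[v_\epsilon]\ge-CN\epsilon^2$.

We also need the moments of $X[v_\epsilon]$ for $N\epsilon^2\ge1$. Rosenthal's inequality
\cite{Ros} states that independent centered variables satisfy
$E|\sum\xi_j|^k\le C_k[(\sum E\xi_j^2)^{k/2}+\sum E|\xi_j|^k]$ for $k\ge2$. A sum over pairs is
twice the average, over all index sets $I$, of the sum over $i\in I$, $j\notin I$. Fix $I$.
Given $y_i$, the sum over $j\notin I$ has $k$th absolute moment at most
$C_k[(N\epsilon^2)^{k/2}+N\epsilon^2]\le2C_k(N\epsilon^2)^{k/2}$. Given the points outside $I$,
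these sums are independent and centered, so summing over $i$ costs a factor $C_kN^{k/2}$.
Thus $\E_\Pi|X[v_\epsilon]|^k\le C_k\epsilon^k$. For a constant $C'$ independent of $k$ and $N$, it
follows that
\[
\Pi\{X[\ell]+L<-C\log(1/\epsilon)-C'\}\le C_k\epsilon^k\qquad(0<\epsilon\le1).
\]
For $\epsilon\ge N^{-1/2}$ this is Markov's inequality. For smaller $\epsilon$ the event is empty,
by the two pointwise bounds at scale $N^{-1/2}$. Since $k$ is arbitrary and $L$ has uniformly
bounded exponential moments, the Cauchy--Schwarz inequality proves Equation \ref{Nelson}.

On the centered functions in $\bigoplus L^2(\mu_\Gamma)$, with weights $n_\Gamma$, the kernel $J$
defines a Hilbert--Schmidt operator $K$. Its quadratic form is a $\tau$-average of energies
of neutral densities, so $K\ge0$. By shift invariance $K$ maps $\wh f$ to $\wh{\cL\chi f}$,
both centered. Equation \ref{response} thus says that $\sigma^2=\langle u,(1+\beta K)^{-1}u\rangle$.
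Take an orthonormal eigenbasis with eigenvalues $\lambda_k$, and let $u_k$ be the coordinates of
$u$. Under $\Pi$ we have, in distribution,
\[
\Big(X,\;N^{-1/2}\sum_iu(x_i)\Big)\longrightarrow
\Big(\tfrac12\sum_k\lambda_k(\zeta_k^2-1),\;\sum_ku_k\zeta_k\Big),
\]
with independent standard normal $\zeta_k$. For finitely many modes this follows from the
central limit theorem and the law of large numbers. The omitted modes contribute at most the
sum of their $\lambda_k^2+u_k^2$ in mean square, uniformly in $N$.

In the limit, the weight $e^{-\beta X}$ changes the variance of $\zeta_k$ to
$(1+\beta\lambda_k)^{-1}$. Moments pass to the limit because $d\PP_N/d\Pi$ and
$N^{-1/2}\sum u(x_i)$ are bounded in every $L^k(\Pi)$, $k<\infty$. Moreover $X+r_N$ is bounded
in $L^2(\PP_N)$, since $t^2e^{-\beta t}\le C(1+e^{-2\beta t})$. Hence
$\E_{\PP_N}W=Nw+O(\sqrt N)$ and $N^{-1}\Var_{\PP_N}W\to\sigma^2$, so that
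\begin{equation}
H_N\to H=\frac{1+\log\beta}{4}+w,\qquad
c_N\to c=-\frac\beta4+\beta^2\sigma^2=-\beta^2\frac{dH}{d\beta}.
\label{limit}
\end{equation}
Every event $\mathcal E$ also satisfies $\PP_N(\mathcal E)\le C\,\Pi(\mathcal E)^{1/2}$, so the
empirical distribution of each species converges to $\mu_\Gamma$.

The third step is to pass to the {\bf isolated system}, for which we take $M<\infty$. Write
$\psi=\sqrt Q\,\vartheta$ with $Q(\vartheta)=1$. Then $\cH=Q-k_N\log Q+W(\vartheta)$. In the
canonical ensemble $\beta Q$ is therefore independent of $\vartheta$ and has the gamma
distribution of shape $NM+\beta k_N$. Its variance equals that shape, and its covariance with its
own logarithm is 1. So its covariance with $\beta\cH$ is $NM$, and the Cauchy--Schwarz
inequality gives, for every $N$,
\begin{equation}
M+c_N=\frac1N\Var_{\PP_N}(\beta\cH)\ge\frac{M^2}{M+\beta k_N/N}\ge\frac{4M^2}{4M+\beta}.
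\label{positive}
\end{equation}

It follows that $h(\beta)=M/\beta+H(\beta)$ decreases strictly from $+\infty$ to a limit $h_{\min}$.
By Equations \ref{Z}, \ref{Hoeffding} and \ref{Nelson}, the concave functions
$-N^{-1}\log Z_N$ converge to a function $F$, and $dF/d\beta=h$. By Chebyshev's inequality the
shell $|\cH-Nh(\beta)|\le N^{2/3}$ has canonical probability tending to 1. On this shell
$e^{-\beta\cH}$ is constant up to a factor $e^{O(N^{2/3})}$. The microcanonical entropy, defined
as the limit of $N^{-1}\log$ of the volume of the shell, is thus
\begin{equation}
S(h)=\beta h-F(\beta),\qquad \frac{dS}{dh}=\beta,\qquad
\frac{d^2S}{dh^2}=-\frac{\beta^2}{M+c}<0 .
\label{entropy}
\end{equation}
For $h<h_{\min}$ the bound $S(h)\le\beta h-F(\beta)$, valid for all $\beta$, gives $S=-\infty$.

The uniform probability on the shell gives an event $\mathcal E$ weight at most
$Ce^{2\beta N^{2/3}}\Pi(\mathcal E)^{1/2}$. Deviations of bounded empirical averages have
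$\Pi$-probability exponentially small in $N$, so the isolated system has the same limiting
state $\mu_\Gamma$. In \cite{AL} the angular momentum $\sum_i\Gamma_i\int d\tau|\psi_i|^2$ is also
held at its equilibrium value. Imposing this within $N^{2/3}$ changes nothing, because its
canonical fluctuations are $O(\sqrt N)$.

The fourth step is a {\bf ceiling on the density}, again for all $M\le\infty$. Let $\D$ be the
centered disc of radius $R=\sqrt{\beta/2p}$, so that
\begin{equation}
\Delta V=4p\,(1-|\D|\rho).
\label{Poisson}
\end{equation}
From now on we normalize $\min V=0$. At a minimum point $y_0$ we have $|\D|\rho(y_0)\le1$. Since
$\Delta V\le4p$, the $P_\Gamma$-mean of $V(y_0+B_\tau)$ is at most $2p\tau(1-\tau)/(\alpha\Gamma)$.
Also $\int d\tau\,\tau(1-\tau)=(1-M^{-2})/6$. Jensen's inequality then gives
$\rho_\Gamma(y_0)\ge e^{-p/3\alpha}/z_\Gamma$, while $V\ge0$ gives $\rho_\Gamma\le1/z_\Gamma$
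everywhere. Therefore
\begin{equation}
|\D|\sup\rho\le|\D|\sum\frac{n_\Gamma\Gamma}{z_\Gamma}\le e^{p/3\alpha}.
\label{ceiling}
\end{equation}

The fifth step determines the {\bf sign of the excess}. Among bounded radial $C^1$ functions with
bounded, square-integrable gradient,
\[
\beta^2\sigma^2=\min_\phi\Big\{\Var(\beta\wh U-\wh\phi)+\frac{\|\nabla\phi\|_2^2}{2\pi\beta}\Big\}.
\]
Indeed, take $\phi=\beta(U-g)=\beta^2\cL\chi g$. Then $-\Delta\phi=2\pi\beta^2\chi g$, so the first
variation of this convex functional vanishes. Its value there is
$\beta^2\int(g+\beta\cL\chi g)\,\chi g=\beta^2\sigma^2$.

Now substitute $\phi=-\beta m/2+f$ and put $A=V-sV'$. By Equation \ref{Newton},
\[
A=\beta U+\frac{\beta m}2+{\rm const},\qquad \nabla m=2\pi\rho\,x,\qquad s^2V''=\frac\beta2(m-sm').
\]
Since $\int mm'\,ds=1/2$, these give
\[
\frac{\|\nabla(\beta m/2)\|_2^2}{2\pi\beta}=\frac\beta2\int sm'^2\,ds=\frac\beta4-\int\rho\,s^2V'' .
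\]
The term $\beta/4$ cancels the one in Equation \ref{limit}, leaving the exact formula
\begin{equation}
c=\min_f\Big\{\Var(\wh A-\wh f)-\int\rho\,(s^2V''+x\cdot\nabla f)+\frac{\|\nabla f\|_2^2}{2\pi\beta}\Big\}.
\label{var}
\end{equation}

Suppose for the moment that
\begin{equation}
m\text{ is concave and }m'(0)\le R^{-2}.
\label{convex}
\end{equation}
Then $V'=p(1-R^2m/s)\ge0$ and $V''\ge0$. The Brascamp--Lieb inequality \cite{BL} states that, under a
probability density $e^{-\Phi}$ on $\mathbb{R}^n$ with $\nabla^2\Phi>0$, the variance of $\Psi$ is at most
the mean of $\nabla\Psi\cdot(\nabla^2\Phi)^{-1}\nabla\Psi$. In our case $\nabla^2V$ has tangential
eigenvalue $2V'$ and radial eigenvalue $2V'+4sV''$, and the elastic energy only increases the
Hessian. The gradient $\nabla A=-2sV''x$ is radial. Hence
\[
\Var\wh A\le\int\rho\,\frac{4s^3V''^2}{2V'+4sV''},
\]
with $0/0$ read as $0$. To justify this, first add $\epsilon s$ to $V$, which leaves $A$ unchanged, and let
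$\epsilon\to0$ at the end. For $M=\infty$, keep $V$ fixed and pass to the limit from finitely many
segments. The Riemann sums converge along each Brownian path, and $V\ge ps/2-C$ provides domination.
Taking $f=0$ in Equation \ref{var}, we obtain
\begin{equation}
c\le-\int\rho\,\frac{s^2V'V''}{V'+2sV''}<0 .
\label{negative}
\end{equation}
The last inequality is strict because $V'\to p$ and $s^2V''\to\beta/2$ at infinity.

We verify condition \ref{convex} by a truncation. For concave $m\in\cC$ put
$\tilde m=\min(m,s/R^2)\in\cC$. The potential built from $\tilde m$ is convex and nondecreasing in $s$,
hence convex on the plane. Marginals of log-concave densities are log-concave \cite{Pr}, so each
$\rho_\Gamma$ is log-concave (for $M=\infty$, by the same passage to the limit). Being radial, it is
nonincreasing, and $\cT\tilde m$ is concave. The Schauder--Tychonoff theorem gives a concave $m$ with
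$m=\cT\tilde m$. If $m'(0)\le R^{-2}$, then $\tilde m=m$, so $m$ is the true solution and satisfies
condition \ref{convex}. Since $m'\le\gamma a$, this is automatic when
\begin{equation}
\beta\le\frac{2p}{\gamma a}.
\label{hot}
\end{equation}
We show next that it holds for \emph{every} $\beta$ when
\begin{equation}
\frac p\alpha\,e^{p/3\alpha}\le\frac{\Gamma_-}{\Gamma_+}.
\label{stiff}
\end{equation}

Suppose instead that $m'(0)>R^{-2}$, and let $V$ and $\rho$ belong to the truncated problem. There is
an $s_0>0$ with $m(s_0)=s_0/R^2$, and $V$ vanishes for $s\le s_0$. At $s_0$ concavity gives
$|\D|\rho=R^2m'\le1$, so the proof of Equation \ref{ceiling} still applies. With
$\Phi=4p|\D|(\rho(0)-\rho)$ we have
\[
0\le\Delta V=4p(1-R^2\tilde m')\le\Phi .
\]
Put $q^2=10\alpha\Gamma_-$, and let $\lambda$ be the least constant with $\Delta V\le\lambda I_0(q|y|)$ almost
everywhere, where $I_0$ is the modified Bessel function. Then $0<\lambda<\infty$, because $\Delta V$ is bounded
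and tends to $4p$. Differentiating $\rho_\Gamma=z_\Gamma^{-1}\E_{P_\Gamma}e^{-\wh V}$ twice, in the weak sense,
and using $V\ge0$ and $\Delta I_0(q|y|)=q^2I_0(q|y|)$, we find
\[
-\Delta\rho_\Gamma(y)\le\frac{\Gamma}{z_\Gamma}\int d\tau\,\E_{P_\Gamma}\Delta V(y+B_\tau)
\le\frac{\Gamma\kappa\lambda}{z_\Gamma}I_0(q|y|),\qquad\kappa=\int d\tau\,e^{5\tau(1-\tau)} .
\]
We have $\tau(1-\tau)\le1/4$ and $\int d\tau\,\tau^2(1-\tau)^2=(1-M^{-4})/30$. Expanding the exponential gives
\[
\kappa\le1+\frac56+\frac{16}{30}\Big(e^{5/4}-\frac94\Big)<\frac52,
\]
as $e^{5/4}<7/2$. By Equations \ref{ceiling} and \ref{stiff},
\[
\Delta\Phi\le\theta\lambda q^2I_0(q|y|),\qquad
\theta=\frac{2\kappa}{5}\,\frac{\Gamma_+}{\Gamma_-}\,\frac p\alpha\,e^{p/3\alpha}<1 .
\]
The function $\Phi$ is radial and $C^1$, and it vanishes at the origin. Integrating twice in the radius gives
$\Delta V\le\Phi\le\theta\lambda\,(I_0(q|y|)-1)$. This contradicts the minimality of $\lambda$, so condition
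\ref{stiff} implies Equation \ref{negative} at all temperatures.

The last step is the {\bf low-temperature limit}, for arbitrary $\alpha$ and $p$. We first separate, in
Equation \ref{var}, the position $y$ of a filament from its shape $B$. With derivatives of $V$ evaluated at
$y+B_\tau$, define
\begin{gather*}
Y=\wh V-\frac\Gamma2\int d\tau\,B\cdot\nabla V,\qquad
\Lambda=\frac\Gamma2\int d\tau\,y\cdot\nabla V-1,\\
\Theta=\frac\Gamma4\int d\tau\,(B\cdot\nabla V-B\cdot\nabla^2V\,B).
\end{gather*}
Then $\wh A=Y-\Lambda-1$. Integration by parts in $y$ gives
$\E_{\mu_\Gamma}[\Lambda\Psi]=\frac12\E_{\mu_\Gamma}[y\cdot\nabla_y\Psi]$. In particular $\Lambda$ is centered, and
\[
\Var(\wh A-\wh f)=\Var(Y-\wh f)-\E[y\cdot\nabla_y(Y-\wh f)]+\tfrac12\E[y\cdot\nabla_y\Lambda].
\]
Expanding $4s^2V''=x\cdot\nabla^2V\,x-x\cdot\nabla V$ with $x=y+B$ shows that
\[
-y\cdot\nabla_yY+\tfrac12\,y\cdot\nabla_y\Lambda-\wh{s^2V''}=\Theta-\Lambda-1 .
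\]
Equation \ref{var} therefore becomes
\begin{equation}
c+1=\E\Theta+\min_f\Big\{\Var(Y-\wh f)-\E\Big[\Gamma\int d\tau\,B\cdot\nabla f\Big]
+\frac{\|\nabla f\|_2^2}{2\pi\beta}\Big\}.
\label{cold}
\end{equation}

To show that the right side tends to zero, we compare $\mu_\Gamma$ with
$d\nu_\Gamma=\rho_\D(y)\,dy\,dP_\Gamma$, where $\rho_\D$ is the uniform probability density on $\D$. Constants
below do not depend on $R\ge1$. Let $V_\D$ be the potential that Equation \ref{Newton} assigns to $\rho_\D$,
normalized to vanish on $\D$. Outside $\D$ it lies between $p(|y|-R)^2$ and $2p(|y|-R)^2$. Since $m\le1$
and $V\ge0$, we have $V\ge V_\D$. Let $z^\D_\Gamma$ be the normalizing constant for $V_\D$. Equation
\ref{ceiling} and Jensen's inequality in $\tau$ give
\begin{equation}
\frac{|\D|}{C}\le z_\Gamma\le z^\D_\Gamma\le\int e^{-\Gamma V_\D}\le|\D|\Big(1+\frac CR\Big),\qquad
\E\big[\sup_\tau|B_\tau|^k\,e^{\wh V/2}\big]\le C_k .
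\label{moments}
\end{equation}
For the last bound, integrate over $y$ first and use $\int e^{-\Gamma V/2}\le C|\D|$. By Equations
\ref{Newton}, \ref{Poisson} and \ref{ceiling}, $|\nabla^2V|\le C$. As $V\ge0$, this implies $|\nabla V|^2\le CV$.

Define $\rho_\nu$ by $\int f\rho_\nu=\sum n_\Gamma\E_{\nu_\Gamma}\wh f$, and put $\xi=\rho-\rho_\D$ and
$\eta=\rho_\nu-\rho_\D$. The Gaussian tails of $B$ give $|\eta(y)|\le CR^{-2}e^{-\delta(|y|-R)^2}$ for some
$\delta>0$. Hence $\int V_\D\rho_\nu\le C/R$. Since $\eta$ is neutral, its mass $m_\eta$ within radius $r$
satisfies $|m_\eta|\le CrR^{-2}e^{-\delta(r-R)^2}$, and so $[\eta,\eta]=\int m_\eta^2\,dr/r\le CR^{-3}$.
Jensen's inequality under $\mu_\Gamma$ gives $\sum n_\Gamma\log(z_\Gamma/z^\D_\Gamma)\le-\int(V-V_\D)\rho$. Using
$V-V_\D=\beta\cL\xi+{\rm const}$, we bound the relative entropy:
\begin{align*}
\sum n_\Gamma{\rm Ent}(\nu_\Gamma|\mu_\Gamma)&=\int V\rho_\nu+\sum n_\Gamma\log\frac{z_\Gamma}{|\D|}\\
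&\le\frac CR+\beta[\xi,\eta-\xi]\le\frac CR+\frac\beta2[\eta,\eta]-\frac\beta2[\xi,\xi].
\end{align*}
Since $\beta=2pR^2$, both the relative entropies and $\beta[\xi,\xi]$ are $O(1/R)$. By Pinsker's
inequality, $\mu_\Gamma-\nu_\Gamma\to0$ in total variation.

Three quantities now tend to zero in $\mu_\Gamma$-probability. The first is
$\wh V+\log(z_\Gamma/|\D|)$, which equals $\log(d\nu_\Gamma/d\mu_\Gamma)$ for $y\in\D$. The second is
$\nabla V(x(\tau))$, because $\|\rho_\Gamma-\rho_\D\|_1\to0$ and
$\int\rho_\D|\nabla V|^2\le2\pi\beta^2[\xi,\xi]/|\D|=O(1/R)$. The third is $\nabla^2V(x(\tau))$. Its trace is
$-4p|\D|\xi$ on $\D$, one eigenvalue is $2p(1-R^2m/s)$, and $|m-s/R^2|\le\|\xi\|_1\to0$ on $\D$. Equation
\ref{moments} and the bounds following it give uniform integrability. We conclude that $\Var Y\to0$ and
$\E\Theta\to0$.

It remains to bound the term of Equation \ref{cold} that is linear in $f$. Under $\nu_\Gamma$ the bridge is
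centered and independent of $y$. So $\E_{\mu_\Gamma}[B_\tau\cdot e(y)]\to0$ uniformly in $\tau$ and in vector
fields $e$ with $|e|\le1$. This says that $\E_{\mu_\Gamma}[B_\tau\,|\,y]\to0$ in $L^1$, and hence in $L^2$ by
Equation \ref{moments}. Shift invariance gives
\[
\E_{\mu_\Gamma}[B_\tau\cdot\nabla f(x(\tau))]=-\E_{\mu_\Gamma}[B_{1-\tau}\cdot\nabla f(y)].
\]
As $\rho_\Gamma\le C/\beta$, the linear term has modulus at most $\epsilon_\beta\beta^{-1/2}\|\nabla f\|_2$,
with $\epsilon_\beta\to0$. Dropping the variance for a lower bound and taking $f=0$ for an upper bound, we get
\[
\E\Theta-\frac\pi2\epsilon_\beta^2\le c+1\le\E\Theta+\Var Y,
\]
so $c\to-1$. At the other extreme, $0\le\sigma^2\le\Var\wh U$ stays bounded as $\beta\to0$, by the uniform
bounds on $\cC$. We have proved the following.

\begin{theorem}
Let $\alpha,p>0$ and $1\le M\le\infty$, and fix a finite mixture of positive circulations. As $N\to\infty$, the
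excess specific heat $c_N$ converges to a real analytic function $c$ of $\beta>0$, given by Equation \ref{var}.
\begin{enumerate}
\item[(a)] For $M<\infty$ the microcanonical entropy is analytic and strictly concave on $(h_{\min},\infty)$, and
the two ensembles have the same limiting state. The specific heat of the isolated system is
\[
c_p=M+c\ge\frac{4M^2}{4M+\beta}>0 .
\]
\item[(b)] At every temperature, the limiting vorticity density in the physical coordinate $\psi$ is at most
$(2p/\pi)\,e^{p/3\alpha}$.
\item[(c)] If either condition \ref{hot} or condition \ref{stiff} holds, then $-\beta/4\le c<0$ and the density is
radially nonincreasing. For identical filaments with $p\le3\alpha/4$ this covers every temperature.
\item[(d)] $c=-\beta/4+O(\beta^2)$ as $\beta\to0$, and $c\to-1$ as $\beta\to\infty$.
\end{enumerate}
\end{theorem}

Part (a) answers the question left open in \cite{AL2}: in this limit the isolated bundle never cools when
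enthalpy is added. Part (c) is the form in which the result of \cite{AL} survives the full interaction. It covers
their example, $p/\alpha=0.16$, and at that stiffness it allows circulations differing by a factor of five.
Wherever $c<0$, the finite system has $c_N<0$ for all large $N$. Part (d) shows that Equation \ref{AL} is
correct to first order at high temperature but fails at low temperature, where it vanishes like $-4p/(\alpha\beta)$.

Analyticity also excludes a phase transition of any order in this limit, so the transition proposed in \cite{A}
does not occur with the full interaction. Nor is a negative excess a three-dimensional effect. For $M=1$ the
elasticity drops out of the model, and we may take it large enough to satisfy condition \ref{stiff}. Every finite
mixture of positive point vortices thus has $c<0$ at all temperatures.

The value $-1$ has a simple meaning. A cold bundle screens the confining potential inside $\D$. Each filament then
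translates freely, and its two translational degrees of freedom lose their equipartition share of $1/2$ each, while
its bending modes keep theirs. An interaction that depends only on the radius of the bundle leaves each filament in
a harmonic well, and so misses this loss.

One question remains open. When condition \ref{stiff} fails, we have proved $c<0$ only outside a compact interval
of temperatures. Inside it we do not know the sign of the excess, and we expect that very flexible filaments
violate condition \ref{convex}, so another argument would be needed. This does not affect the conclusion about
collapse, since parts (a) and (b) hold for all parameters. Each enthalpy above $h_{\min}$ has one equilibrium
state, with positive specific heat and bounded density. The equilibrium statistics of this model therefore give
no support to a gravo-thermal runaway.

\end{document}
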